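\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[An elementary proof of the Gao--Yau--Zhou theorem]{An elementary proof of the Gao--Yau--Zhou nonexistence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gao--Yau--Zhou theorem says that the complement of a subvariety of codimension at least two in a compact K\"ahler manifold has no complete K\"ahler metric with bounded nonpositive Ricci curvature. We give a short proof from Stokes' theorem, the maximum principle on a disc, and Bishop--Gromov volume comparison. It uses no Schwarz lemma. We also show by an explicit example that the local Schwarz estimate in the original argument fails when the subvariety has positive dimension. Our proof therefore closes a gap as well.
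\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{main}
Let $M$ be a connected complex manifold of dimension $n$, and let $N\subset M$ be a nonempty compact analytic subset of codimension at least $2$. Then $M\setminus N$ has no complete K\"ahler metric $\omega$ with
\[
-\lambda\omega\le \Ric(\omega)\le 0
\]
for a constant $\lambda\ge0$.
\end{theorem}

In particular, $M\setminus N$ has no complete K\"ahler--Einstein metric, since Myers' theorem excludes a positive Einstein constant. For $M$ compact K\"ahler, these statements are the main theorem of Gao, Yau and Zhou and its corollary \cite[Theorem 1.3, Corollary 1.4]{GYZ}. The set $N$ may be singular or reducible.

\subsection*{Previous work}
Mok and Yau \cite{MY} proved that a bounded domain in $\C^n$ has a complete K\"ahler--Einstein metric if and only if it is a domain of holomorphy. The argument of \cite{GYZ} follows their method, and it is the only earlier argument for the theorem that I know. It works in a polydisc around a point of $N$ and has three steps.
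\begin{enumerate}
\item The maximum principle bounds $\det(g_{j\bar k})$ from above.
\item The Chern--Lu inequality and the Omori--Yau maximum principle are used to localize Yau's Schwarz lemma, with the conclusion $\omega\ge c\,\omega_{\rm Euc}$ for some $c>0$.
\item Hence $\omega\le C\omega_{\rm Euc}$, which contradicts completeness.
\end{enumerate}
The difficulty lies in step (2). (Here and below, comments on \cite{GYZ} refer to the arXiv version. I have not compared it with the journal version.)

\subsection*{What is new}
We eliminate step (2), and with it the Bochner-type computation, the maximum principle at infinity, and the localization. We observe that the discs used in step (1) have uniformly bounded $\omega$-area, by Stokes' theorem. A few lines of plane calculus then show that volume near $N$ decays faster than exponentially in the distance from a base point. A lower Ricci bound forbids this.

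The only comparison result needed is the textbook Bishop--Gromov inequality \cite[Chapter 7]{Pet}, in the following form. On a complete K\"ahler $n$-fold with $\Ric\ge-\lambda\omega$, geodesic balls satisfy
\begin{equation}\label{BG}
\Vol B(x,r)\le e^{cr}\Vol B(x,1)\qquad\text{for } r\ge1,\quad c=c(n,\lambda)>0.
\end{equation}
The whole proof is in Section \ref{sec:proof}.

Avoiding step (2) also matters for correctness. When $N$ is finite, that step can be justified. When $\dim N>0$, the boundary of the polydisc meets $N$, and the local estimate is false. Section \ref{sec:example}, which is not needed for the proof, gives a counterexample. It also shows that compactness of $N$ cannot be dropped from Theorem \ref{main}.

\subsection*{Credit}
The determinant bound is taken from \cite{GYZ}. Controlling K\"ahler distances in measure by integrals of $\omega$ goes back to Demailly, Peternell and Schneider \cite{DPS}. Y.~Li \cite{Li} used exponential integrability of the distance function, together with volume comparison, to bound diameters in Calabi--Yau fibrations. Lemma \ref{disc} is a weak form of Trudinger's inequality \cite{Tr}, proved by the classical Gagliardo--Nirenberg and truncation arguments. Dinh, Marinescu and Vu \cite{DMV} extended that inequality to higher complex dimensions by slicing. None of these results is assumed below.

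\section{The proof}\label{sec:proof}

\begin{lemma}\label{disc}
Let $D\subset\C$ be a closed disc of radius at most $1$, with a smooth conformal metric $\mu|dz|$ of area $\int_D\mu^2\le A$. Let $u$ be $1$-Lipschitz for this metric, with $u\le0$ on $\partial D$. Then the Euclidean area $a_k$ of $\{u>k\}$ is at most $\pi(A/k)^k$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
For an integer $j\ge0$, put $S_j=\{j<u<j+1\}$ and $E_j=\int_{S_j}\mu^2$. The function $v=\min\{(u-j)_+,1\}$, extended by zero to the plane, is Lipschitz, and $|\nabla v|\le\mu\mathbf 1_{S_j}$ almost everywhere. Integrate the inequality
\[
v(x,y)^2\le\int_\R|v_x(s,y)|\,ds\int_\R|v_y(x,t)|\,dt
\]
over the plane and apply Cauchy--Schwarz:
\[
a_{j+1}\le\int v^2\le\Big(\int_{S_j}\mu\Big)^2\le a_jE_j .
\]
The sets $S_j$ are disjoint, so $\sum E_j\le A$. By the arithmetic--geometric mean inequality, $a_k\le\pi E_0\cdots E_{k-1}\le\pi(A/k)^k$.
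\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\omega$ exists. Let $\rho$ be the distance from a fixed point $o$ of the connected manifold $M\setminus N$.

\smallskip
\emph{Step 1: discs that miss $N$.}
Let $p\in N$. Since $N$ has codimension at least $2$, there are coordinates $(z,\zeta,w)\in\C\times\C\times\C^{n-2}$ centred at $p$ such that $p$ is isolated in $N\cap\{w=0\}$. Choose a small closed ball $V\subset\C^2$ about $0$, of radius at most $1$, and then a small closed ball $W\subset\C^{n-2}$ about $0$, so that the compact set $K=\partial V\times W$ misses $N$. (If $n=2$, then $W$ is a point.)

In $U=V\times W$, fixing $(\zeta,w)$ cuts out a holomorphic disc $D$. Fixing only $(\operatorname{Im}\zeta,w)\in\R^{2n-3}$ cuts out a real $3$-ball $Q\supset D$, with $\partial D\subset\partial Q\subset K$. As $N$ has real dimension at most $2n-4$, the image of $N\cap U$ in $\R^{2n-3}$ has measure zero. So for almost every $(\zeta,w)$ the ball $Q$ misses $N$.

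\smallskip
\emph{Step 2: volume decay.}
For these $(\zeta,w)$ we have three bounds that do not depend on $D$.
\begin{itemize}
\item[(a)] The disc $D$ and a spherical cap $\Sigma\subset\partial Q$ bound a region of $Q$. Since $d\omega=0$, Stokes' theorem gives $\int_D\omega=|\int_\Sigma\omega|\le A$. The constant $A$ is uniform because $\Sigma$ has Euclidean area at most $4\pi$ and $\omega$ is bounded on $K$.
\item[(b)] Since $\ddb\log\det(g_{j\bar k})=-\Ric(\omega)\ge0$, the maximum principle gives $\det(g_{j\bar k})\le\max_K\det(g_{j\bar k})$ on $D$.
\item[(c)] On $\partial D$ we have $\rho\le R:=\max_K\rho$.
\end{itemize}
By (a) and (c), Lemma \ref{disc} applies to $u=\rho-R$ and the metric induced on $D$. Integrate its conclusion over $(\zeta,w)$, using (b) to pass from Euclidean volume to $\omega$-volume. With $\Omega$ the interior of $U$, we get
\begin{equation}\label{decay}
\Vol\{x\in\Omega\setminus N:\rho(x)>R+k\}\le C(A/k)^k\qquad(k=1,2,\dots).
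\end{equation}
Finitely many such sets cover $N$. So, with larger constants, \eqref{decay} holds for a relatively compact open neighbourhood $\Omega$ of all of $N$. Its boundary is a compact subset of $M\setminus N$, so we may also assume that $\rho\le R$ on $\partial\Omega$.

\smallskip
\emph{Step 3: contradiction.}
Let $x\in\Omega\setminus N$ tend to a point of $N$. By completeness, $k=\lfloor\rho(x)-R-1\rfloor$ tends to infinity. On the open ball $B(x,1)$ we have $\rho>R+k$. This connected ball therefore misses $\partial\Omega$ and lies in $\Omega$. By \eqref{BG} and \eqref{decay},
\[
0<\Vol B(o,1)\le\Vol B(x,\rho(x)+1)\le e^{c(k+R+3)}\,C(A/k)^k\longrightarrow0,
\]
which is absurd.
\end{proof}

\section{The local statement is false}\label{sec:example}

In \cite[(2.4)]{GYZ}, the bound $\omega\ge c\,\omega_{\rm Euc}$ near a point of $N$ is deduced from the Ricci bounds and completeness by a local argument. Remark 2.1 of that paper concludes that the theorem is local and needs no compactness. The following example contradicts both the local estimate and the remark.

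\begin{proposition}
Let $M=\{(z,w)\in\C^2\times\C:|z|<1\}$ and $N=\{z=0\}$. Put $s=-\log|z|^2$ and $h=|z|^4|w|^2$. Then
\[
\omega=\ddb(-s-\log s+h)
\]
is a complete K\"ahler metric on $M\setminus N$ with $-4\omega\le\Ric(\omega)\le0$. Its coefficient $g_{w\bar w}=|z|^4$ tends to $0$ at every point of $N$.
\end{proposition}

\begin{proof}
With $\eta=dw-2w\,\partial s$, consider the semipositive forms of rank one
\[
\theta=-\ddb s,\qquad \sigma=i\partial s\wedge\bar\partial s,\qquad \tau=|z|^4\,i\eta\wedge\bar\eta .
\]
Since $\theta+\sigma=|z|^{-2}\ddb|z|^2$, the form $\theta+\sigma+\tau$ is positive and has determinant $1$. Differentiation gives
\[
\ddb(-\log s)=s^{-1}\theta+s^{-2}\sigma,\qquad
\ddb h=2h\theta+\tau,\qquad
i\partial h\wedge\bar\partial h=h\tau .
\]
Hence, with $F=1+s^{-1}+2h$,
\[
\omega=F\theta+s^{-2}\sigma+\tau>0,\qquad \det(g_{j\bar k})=Fs^{-2}.
\]

\emph{Completeness.} As $s^{-2}\sigma\le\omega$ and $\tau\le\omega$, the functions $\log s$ and $\log(1+h)$ have bounded gradient. Together they define a proper map $M\setminus N\to\R^2$. So $\omega$ is complete.

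\emph{Curvature.} We have
\[
-\Ric(\omega)=\ddb\log F+2\,\ddb(-\log s).
\]
The second term lies between $0$ and $2\omega$. The first is nonnegative, because each of the three summands of $F$ has plurisubharmonic logarithm. It is at most $2\omega$, because
\[
F\,\ddb\log F\le\ddb F=(s^{-2}+4h)\theta+2s^{-3}\sigma+2\tau\le2F\omega .\qedhere
\]
\end{proof}

\end{document}
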